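# Multi-way contingency tables with given margins and the volume of planar transportation polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $d$-way arrays with prescribed sums over slices, the main example being $n\times n\times n$ arrays with all $3n^2$ line sums given. For *tame* margins we find asymptotic formulas, with relative error tending to $0$, for the number of non-negative integer arrays, the number of 0-1 arrays and the volume of the polytope of non-negative real arrays. In particular, the polytope of tristochastic $n\times n\times n$ arrays has volume
$$\frac{\exp\{n^3+5n/4-21/2+O(1/n)\}}{n^{(n-1)^3}\,(2\pi)^{(3n^2-3n+1)/2}}.$$
We also show that any $o(n)$ entries of a random array with tame line sums are asymptotically independent. The proofs use the maximum entropy method of Barvinok and Hartigan, with a complex deformation of the contour that removes the cancellation from the Fourier integral.

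## 1. Introduction and main results

**(1.1) Tables and their margins.** Fix $d\ge2$ and let $\Omega=[n_1]\times\dots\times[n_d]$, with all $n_i\geq 2$, be a box with $M$ cells. A *table* is a vector $y\in\mathbb R^\Omega$. For $S\subset[d]$, an *$S$-slice* is a set of cells obtained by fixing the coordinates indexed by $S$. Thus $\Omega$ and single cells are slices.

Let $\Delta$ be a non-empty family of proper subsets of $[d]$, closed under taking subsets. The $S$-slices with $S\in\Delta$ are called *prescribed*, and the sums of $y$ over them are the *margins* of $y$. Let $D$ be the least number of cells in a prescribed slice.

In statistics, $\Delta$ is a hierarchical log-linear model. In the *axial* model, $\Delta$ consists of the sets with at most one element. In the *planar* model, it consists of all proper subsets, so that all line sums are prescribed. For $d=3$, the planar model is the model of no three-way interaction, and its tables form the reference set for exact conditional tests [DS98].

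Let $V\subset\mathbb R^\Omega$ be the span of the indicators of the prescribed slices. Let $A$ be the $N\times M$ matrix whose rows are the indicators of those prescribed slices in which no coordinate is fixed at the value $1$. These rows form a basis of $V$ (Lemma 4.2), so the margins of $y$ are encoded by $b=Ay$. We treat three problems together.

- **Case I.** $\mathcal P=\{y\geq0:\ Ay=b\}$ with $b\in\mathbb Z^N$, and $Z(b)$ is the number of integer points of $\mathcal P$.
- **Case II.** $\mathcal P=\{0\le y\le1:\ Ay=b\}$ with $b\in\mathbb Z^N$, and $Z(b)$ is the number of integer points of $\mathcal P$.
- **Case III.** $\mathcal P=\{y\geq0:\ Ay=b\}$, and $Z(b)$ is the volume of $\mathcal P$, normalized so that the lattice $\mathbb Z^\Omega\cap\ker A$ has covolume $1$.

Asymptotic formulas for $Z(b)$ are known for two-way tables and for axial models. For planar models with $d\ge3$, as far as we know, none was available for the volume, or for the number of tables with line sums of order $n$, even when all line sums are equal. We solve this problem for every $\Delta$ and all tame margins. Earlier work is discussed in Section 2.4.

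**(1.2) The maximum entropy table and tame margins.** Assume that $\mathcal P$ has an *interior point*, that is, a point at which all the defining inequalities are strict. Let $H(y)=\sum_{x\in\Omega}h(y_x)$, with $h$ as in the table below. This strictly concave function has a unique maximum point $z=(\zeta_x)$ on $\mathcal P$. It is an interior point, since $h'$ is infinite at the boundary. We call $z$ the *maximum entropy table*. Let $X_x$ be independent random variables with means $\zeta_x$ and the following laws.

| Case | $h(\xi)$ | law of $X_x$ | variance $v_x$ |
|---|---|---|---|
| I | $(1+\xi)\ln(1+\xi)-\xi\ln\xi$ | geometric on $\{0,1,\dots\}$ | $\zeta_x+\zeta_x^2$ |
| II | $-\xi\ln\xi-(1-\xi)\ln(1-\xi)$ | Bernoulli | $\zeta_x-\zeta_x^2$ |
| III | $1+\ln\xi$ | exponential | $\zeta_x^2$ |

Put $v=\max_xv_x$. Let $w=\min\{1,v\}$ in Cases I and II, let $w=1$ in Case III, and put $\Lambda=wD$. For $0<\delta<1$, we call the margins *$\delta$-tame* if $\mathcal P$ has an interior point and
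$$v_x\ge\delta v\quad\text{for all }x,\qquad \Lambda\ge M^\delta .$$
The definition allows sparse tables, tables with arbitrarily large entries, and boxes with very unequal sides. Theorem 2.1 gives a sufficient condition in terms of the margins alone.

**(1.3) The matrix $Q$ and the correction terms.** Let
$$Q=A\operatorname{diag}(v_x)A^T,\qquad C=A^TQ^{-1}A,$$
and let $\kappa_k(x)$ be the $k$-th cumulant of $X_x$. Let $\mathcal G_j$ be the finite set of isomorphism classes of connected multigraphs, loops allowed, in which all degrees are at least $3$ and the number of edges exceeds the number of vertices by $j$. For $G\in\mathcal G_j$ with vertices $1,\dots,m$ and $e(G)$ edges, let $\operatorname{Aut}G$ be its group of automorphisms acting on half-edges. Define
$$E_j=\sum_{G\in\mathcal G_j}\frac{(-1)^{e(G)}}{|\operatorname{Aut}G|}\sum_{x^1,\dots,x^m\in\Omega}\ \prod_{k=1}^m\kappa_{\deg k}(x^k)\prod_{\text{edges }kl}C(x^k,x^l).\tag{1.3.1}$$

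**(1.4) Theorem.** *Fix $d$, $\delta$ and an integer $r\ge0$. There is $\gamma=\gamma(d,\delta,r)$ such that, in each of Cases I–III, for all $\delta$-tame margins with $M\ge\gamma$,*
$$Z(b)=\frac{e^{H(z)}}{(2\pi)^{N/2}\sqrt{\det Q}}\exp\{E_1+\dots+E_r+\epsilon\},\qquad\text{where}\quad|\epsilon|\le\frac{\gamma M}{D\Lambda^{r+1}}.$$

For $r\ge1/\delta$ the error tends to $0$, and larger $r$ makes it smaller than any given power of $M$. A graph in $\mathcal G_j$ has at most $2j$ vertices. So, once $z$ has been found by convex optimization, the formula takes polynomially many arithmetic operations to evaluate.

The factor in front of the exponential is the Gaussian approximation of [BH10], and $E_1$ is the analogue of the Edgeworth correction of [BH13]. For the planar $n\times n\times n$ model with $w$ bounded below, $E_1$ is typically of order $n$, and $r=2$ gives relative error $O(1/n)$.

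The theorem shows in particular that tame integer margins of a large box are always the margins of an integer point of $\mathcal P$. Without tameness, deciding this is NP-complete for the planar three-way model [IJ94].

**(1.5) Random tables with prescribed margins.** Let $Y$ be uniformly distributed on the integer points of $\mathcal P$ in Cases I and II, and on $\mathcal P$ in Case III. Locally, $Y$ looks like the table $X=(X_x)$ with independent entries.

**(1.6) Theorem.** *There is $\gamma=\gamma(d,\delta)$ such that, for all $\delta$-tame margins with $M\geq\gamma$ and every $W\subset\Omega$, the total variation distance between $(Y_x)_{x\in W}$ and $(X_x)_{x\in W}$ is at most $\gamma\sqrt{|W|/D}$.*

The range $|W|=o(D)$ cannot be extended to $|W|\le D$, since the sum of $Y$ over a prescribed slice is not random.

Section 2 contains explicit formulas and a discussion of the literature. Section 3 gives an integral representation of $Z(b)$ and the plan of the proof. Sections 4–9 prove Theorems 1.4 and 1.6, and Sections 10 and 11 prove the results of Section 2.

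## 2. Examples and extensions

Margins within a small constant factor of uniform ones are tame.

**(2.1) Theorem.** *There is $c=c(d)>0$ with the following property. Let $\rho>0$, with $\rho<1$ in Case II. Put $\rho_*=\min\{\rho,1-\rho\}$ in Case II and $\rho_*=\rho$ otherwise. Suppose that $b=Ay^0$ for a real table $y^0$ whose average over each prescribed slice is within $c\rho_*$ of $\rho$. Then $\mathcal P$ has an interior point and $|\zeta_x-\rho|\le\rho_*/2$ for all $x$. Consequently, the margins are $\delta$-tame whenever $\delta\le1/9$ and $\Lambda\ge M^\delta$.*

When all line sums are equal, the corrections can be evaluated.

**(2.2) Theorem.** *For each $d\geq2$ there is a polynomial $p_d$ of degree $d-2$, with rational coefficients and leading coefficient $d(3d-4)/12$, such that the polytope of non-negative $d$-way $n\times\dots\times n$ tables with all line sums $1$ has $(n-1)^d$-dimensional Euclidean volume*
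$$\frac{\exp\{n^d+p_d(n)+O(1/n)\}}{n^{(n-1)^d}(2\pi)^{(n^d-(n-1)^d)/2}}.$$
*We have $p_2=1/3$ and $p_3(n)=5n/4-21/2$.*

For $d=2$ this is the formula of Canfield and McKay [CM09] for the Birkhoff polytope. For $d\ge3$ these are the higher-dimensional Birkhoff polytopes studied in [LL14].

**(2.3) Theorem.** *Fix $\rho_0>0$, let $\rho n$ be an integer, and let $N=3n^2-3n+1$. The number of $n\times n\times n$ tables with all line sums $\rho n$ equals*
$$\frac{e^{n^3h(\rho)}}{(2\pi v)^{N/2}\,n^{3(n-1)^2/2}}\exp\{\theta+O(1/n)\},$$
*where $h$ is as in Section 1.2 and*

1. *for non-negative integer tables, uniformly in $\rho\ge\rho_0$,*
$$v=\rho(1+\rho),\qquad\theta=\frac n4\Big(5-\frac1v\Big)-\frac{21}2-\frac1v;$$
2. *for 0-1 tables, uniformly in $\rho_0\le\rho\le1-\rho_0$,*
$$v=\rho(1-\rho),\qquad\theta=-\frac n4\Big(5+\frac1v\Big)+\frac52.$$

For example, there are $51678$ tables of size $4\times4\times4$ with 0-1 entries and line sums $2$. The formula without its error term gives about $48600$.

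**(2.4) Earlier work.** For two-way tables, asymptotic formulas were found for equal or nearly equal margins in [CGM08] and [CM09], among other papers, and for tame margins in [BH12] and [BH13]. Axial multi-way models were treated in [BH10] and [Be15]. For two-way tables, limit laws for the entries appear in [CDS10] and [DLP20].

Kuperberg, Lovett and Peled [KLP17] count orthogonal arrays. These are the 0-1 tables with constant margins, all sides equal to $n$, and $\Delta=\{S:|S|\le t\}$. They need at least $(cnd/t)^{ct}$ zeros and ones, for a large absolute constant $c$, which excludes planar models. Keevash [Ke18] estimates the logarithm of the number of designs, a closely related problem.

For planar polytopes, the best estimate of the volume that we know is due to Barvinok and Rudelson [BR24]. It is accurate within a factor $e^{O(N)}$, which is $e^{O(n^2)}$ for $d=3$.

Some restriction on the margins is to be expected, since every rational polytope can be represented as a planar three-way transportation polytope [DO06]. Our results do not cover bounded line sums, such as those of Latin squares.

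**(2.5) Sources of the method.** From [BH13] we take the maximum entropy integral, the Edgeworth correction and the role of weak correlations. The comparison along fibers in Section 7 develops Lemma 8.6 of that paper. Cumulants of higher order were used for enumeration in [IMZ25].

Deforming a contour to reduce oscillation is a familiar device in lattice field theory [ABBW22]. Maps that turn a perturbed Gaussian into a Gaussian, or more generally trivialize a measure, have been built as power series in [Lü10] and [GS14]. Lemma 4.3 is a version of the cone argument for coboundary expansion [LM06], and is related to the local decodability used in [KLP17].

## 3. An integral representation for the number of tables

Put $a=\sqrt{v/w}$, so that $a\ge1$ in Cases I and II. Define
$$f_x(y)=\mathbf E\,e^{iy(X_x-\zeta_x)/a},\qquad F(u)=\prod_{x\in\Omega}f_x(u_x).$$
Let $du$ be the Lebesgue measure on $V$ for which $A^T\mathbb Z^N$ has covolume $1$. Let $\Gamma=2\pi aA^T\mathbb Z^N$ in Cases I and II, and $\Gamma=\{0\}$ in Case III. Since $Az=b$, the function $F$ is $\Gamma$-periodic. The following representation comes from [BH10].

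**(3.1) Theorem.** *For $\delta$-tame margins and large $M$,*
$$Z(b)=\frac{e^{H(z)}}{(2\pi a)^N}\int_{V/\Gamma}F(u)\,du.$$

*Proof.* As $z$ is an interior maximum, $\nabla H(z)\in V$. In each case the mass function or density of $X$ at $y$ is $\exp\{-H(z)-\langle\nabla H(z),y-z\rangle\}$, which equals $e^{-H(z)}$ on $\mathcal P$. Hence $Z(b)=e^{H(z)}p(b)$, where $p$ is the mass function or density of $AX$. In Case III we use here that $A$ maps $\mathbb Z^\Omega$ onto $\mathbb Z^N$ (Lemma 4.2), and that the volume is continuous in $b$ when $\mathcal P$ has an interior point.

Now apply Fourier inversion and substitute $u=aA^Tt$. In Case III, $F$ is integrable by Lemmas 3.4 and 4.4. ∎

**(3.2) Plan of the proof of Theorem 1.4.** In [BH13], the integrals of $F$ and $|F|$ have the same order, so a region where $|F|$ has little mass can be discarded. This step is not available here. In a dense planar model, the cubic term of $\ln F$ typically produces cancellation by a factor $\exp\{-\Theta(n^{d-2})\}$. On the other hand, moving the variable of a single line away from $0$ reduces $|F|$ only by a factor $\exp\{-\Theta(n)\}$ when the entries have bounded mean.

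We therefore change the contour before taking absolute values. Section 4 bounds the correlations of the approximating Gaussian measure. Section 5 constructs a complex polynomial substitution that makes the integrand near $0$ Gaussian, up to a constant factor and a very small error. Section 6 extends this substitution to all of $V/\Gamma$. Section 7 shows that the absolute value of the new integrand is concentrated near $0$.

**(3.3) Notation.** The letters $\gamma$ and $c$ denote large and small positive constants, which may change from line to line. Constants with subscripts are fixed. In Sections 3–9, all constants, including those in $O(\cdot)$, depend only on $d$, $\delta$ and the truncation order $L$ of Section 5. We assume that $M$, and hence $\Lambda$, is large in terms of them. Put
$$\eta=\Lambda^{-1/5},\qquad\beta_x=v_x/v\in[\delta,1],\qquad B=\operatorname{diag}(\beta_x),\qquad K=vC=A^T(ABA^T)^{-1}A.$$
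Then $KB$ is the projection onto $V$ that is orthogonal for the form $\langle u,Bu\rangle$. Let
$$q(u)=\frac w2\sum_x\beta_xu_x^2,\qquad\Xi=\int_Ve^{-q}\,du=\frac{(2\pi)^{N/2}a^N}{\sqrt{\det Q}}.\tag{3.3.1}$$
The Gaussian measure on $V$ with density $e^{-q}/\Xi$ has covariance matrix $K/w=a^2C$.

For real $p$, let $\operatorname{dist}(p)$ be the distance from $p$ to $2\pi a\mathbb Z$ in Cases I and II, and $|p|$ in Case III. The function $\ell(p)=\ln(1+\operatorname{dist}(p)^2)$ satisfies
$$\ell\geq0,\qquad\ell(0)=0,\qquad\ell(-p)=\ell(p),\qquad\ell(p+p')\le2\ell(p)+2\ell(p').\tag{3.3.2}$$
For a table $u$, we write $\ell_T(u)$ for the average of $\ell(u_x)$ over $x\in T$, and $\ell_{\max}(u)=\max_x\ell(u_x)$.

**(3.4) Lemma.** *Each $f_x$ is holomorphic in a strip $|\operatorname{Im}y|\le c$, and:*

1. *for $|y|\le c$ we have $\ln f_x(y)=w\big(-\beta_xy^2/2+R_x(y)\big)$, where*
$$R_x(y)=\sum_{k\ge3}r_{x,k}y^k,\qquad r_{x,k}=\frac{i^k\kappa_k(x)}{k!\,wa^k},\qquad|r_{x,k}|\le\gamma^k;$$
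2. *for real $p$ and complex $|y|\le c$ we have $|f_x(p+y)|\le\exp\{-cw\ell(p)+\gamma w|y|^2\}$.*

*Proof.* Write $\zeta=\zeta_x$ and $\theta=y/a$. In Case II we may assume $\zeta\le1/2$, replacing $X_x$ by $1-X_x$ if necessary. Then $\zeta/a\le2w$ in all cases. The function $\ln f_x(y)+i\theta\zeta$ equals, respectively,
$$-\ln\big(1-\zeta(e^{i\theta}-1)\big),\qquad\ln\big(1+\zeta(e^{i\theta}-1)\big),\qquad-\ln(1-i\theta\zeta).$$
So $\ln f_x$ is holomorphic and $O(w)$ on a disc of constant radius, and Cauchy's estimates give Part (1). Also $\mathbf Ee^{-\sigma X_x/a}$ is finite for real $|\sigma|\le c$, which gives holomorphy in the strip.

For such $\sigma$, tilt the law of $X_x$ by $e^{-\sigma X_x/a}$. This gives a variable $X'$ of the same type, with
$$|f_x(p+i\sigma)|=f_x(i\sigma)\,|\mathbf Ee^{ipX'/a}|.$$
By Part (1), $f_x(i\sigma)\le e^{\gamma w\sigma^2}$, and the variance $v'$ of $X'$ satisfies $v'/a^2=-(\ln f_x)''(i\sigma)\ge\delta w/2$ if $c$ is small. In the three cases, $|\mathbf Ee^{i\theta X'}|^2$ equals
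$$\frac1{1+2v'(1-\cos\theta)},\qquad1-2v'(1-\cos\theta),\qquad\frac1{1+v'\theta^2}.$$
Hence
$$|\mathbf Ee^{ipX'/a}|^2\le\big(1+cw\operatorname{dist}(p)^2\big)^{-1}\le e^{-cw\ell(p)},$$
using $cw\le1$. Finally, $\ell(p+\operatorname{Re}y)\ge\ell(p)/2-|y|^2$ by (3.3.2). ∎

## 4. Correlations

The following theorem plays the role of Theorem 4.1 of [BH13].

**(4.1) Theorem.** *For every box and all weights $\beta_x\in[\delta,1]$,*
$$\max_{x,x'}|K(x,x')|\le\frac\gamma D,\qquad\max_x\sum_{x'}|K(x,x')|\le\gamma,\qquad\text{where }\gamma=\gamma(d,\delta).$$

Given a cell $o$, let $\sigma_i$ be the operator on tables that replaces the $i$-th coordinate of the argument by $o_i$. Put
$$\mathsf D_S=\prod_{i\in S}(I-\sigma_i),\qquad\Omega(o)=\big\{x:\ \{i:x_i\ne o_i\}\in\Delta\big\}.$$
If $u$ depends only on the coordinates in $S'$, then so does $\mathsf D_Su$, and $\mathsf D_Su=0$ unless $S\subset S'$.

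**(4.2) Lemma.**

1. *A table $u$ lies in $V$ if and only if $\mathsf D_Su=0$ for all $S\notin\Delta$.*
2. *The rows of $A$ form a basis of $V$ and of the lattice $V\cap\mathbb Z^\Omega$.*
3. *Restriction to $\Omega(o)$ maps this lattice isomorphically onto $\mathbb Z^{\Omega(o)}$. For a uniformly random $o$, each cell lies in $\Omega(o)$ with probability $N/M$.*

*Proof.* We have $u=\sum_Su_S$, where $u_S=\prod_{i\notin S}\sigma_i\,\mathsf D_Su$. The table $u_S$ depends only on the coordinates in $S$, and vanishes when $x_i=o_i$ for some $i\in S$. This proves Part (1). For $o=(1,\dots,1)$, it also writes each $u\in V$ as a combination of the rows of $A$, with integer coefficients if $u$ is integral.

Match each row of $A$ with the cell of its slice whose free coordinates all equal $1$. These cells form $\Omega(o)$. When they are ordered by the number of coordinates different from $1$, the corresponding square submatrix of $A$ is unitriangular. This proves Part (2), and the first claim of Part (3) for this $o$. The claim for other $o$ follows by permuting the values of each coordinate. Finally, $x\in\Omega(o)$ if and only if $o\in\Omega(x)$, and $|\Omega(x)|=N$. ∎

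For a slice $T$, let $V_T$ be the span of the indicators of the prescribed slices contained in $T$. It is $\{0\}$ if $T$ is not prescribed. If $T$ is a prescribed $S$-slice, then $V_T$ is the space $V$ of the box $T$ with the family $\{S'\subset[d]\setminus S:\ S\cup S'\in\Delta\}$. So Lemma 4.2 applies to it, and
$$N_T:=\dim V_T\le2^d|T|/D.$$

**(4.3) Lemma.** *There is $\gamma_0=\gamma_0(d)$ such that the following holds for any function $\ell$ satisfying (3.3.2). For every $u\in V$ and every slice $T$, there is $\tilde u\in u+V_T$ with*
$$\ell_T(\tilde u)\le\gamma_0\max_{T'\supsetneq T}\ell_{T'}(u).$$
*Here $T'$ ranges over slices, and an empty maximum is $0$. Consequently,*
$$\ell_{\max}(u)\le\frac\gamma D\sum_x\ell(u_x)\qquad\text{for }u\in V.\tag{4.3.1}$$

*Proof.* Let $T$ be an $S$-slice. The table $\mathsf D_Su$ is a sum of tables, each depending only on the coordinates in some $S'$ with $S\subset S'\in\Delta$. Hence $\tilde u=u-\mathbf 1_T\,\mathsf D_Su$ lies in $u+V_T$. On $T$,
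$$\tilde u=-\sum_{\emptyset\ne R\subset S}(-1)^{|R|}\prod_{i\in R}\sigma_i\,u.$$
Choose $x\in T$ and $o\in\Omega$ uniformly and independently. The term indexed by $R$ evaluates $u$ at a uniform cell of the $(S\setminus R)$-slice containing $T$. By (3.3.2), the required bound holds on average over $o$, and hence for some $o$.

If $T$ is not prescribed, then $\tilde u=u$. Induction on $|S|$ therefore gives $\ell_{\max}(u)\le\gamma\max\ell_T(u)$, the maximum being over prescribed slices $T$. This implies (4.3.1). ∎

*Proof of Theorem 4.1.* We use Lemma 4.3 with the function $p^2$ in place of $\ell$. By (4.3.1),
$$K(x,x)=\max_{0\neq u\in V}\frac{u_x^2}{\langle u,Bu\rangle}\le\frac\gamma D.$$
Since $K$ is positive semidefinite, this bounds all its entries.

Now let $\|y\|_\infty\le1$ and $u=KBy$. Then $u$ minimizes $\sum\beta_x(u_x-y_x)^2$ over $V$. The table $\tilde u$ of Lemma 4.3 agrees with $u$ outside $T$, so
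$$\sum_{x\in T}\beta_x(u_x-y_x)^2\le\sum_{x\in T}\beta_x(\tilde u_x-y_x)^2.$$
Hence $\ell_T(u)\le\gamma\big(1+\max_{T'\supsetneq T}\ell_{T'}(u)\big)$ for every slice $T$. Induction from $\Omega$ down to single cells gives $\|u\|_\infty\le\gamma$. So $KB$, and therefore $K$, has bounded absolute row sums. ∎

We can now bound the correction terms. In (1.3.1), use the row sum bound on the edges of a spanning tree of $G$, and the entry bound on the other $j+1$ edges. Since $|\kappa_k(x)|\le\gamma wa^k$ and $C=K/(wa^2)$, we get, for each fixed $j$,
$$|E_j|\le\frac{\gamma M}{D\Lambda^j}.\tag{4.1.1}$$

For a prescribed slice $T$, let $\Gamma_T=\Gamma\cap V_T$. Give $V_T$ the Lebesgue measure for which $V_T\cap\mathbb Z^\Omega$ has covolume $1$. From now on $\ell$ is again the function of Section 3.3.

**(4.4) Lemma.** *For every constant $c>0$, all large $M$, every prescribed slice $T$ and every $u\in V$,*
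$$\int_{V_T/\Gamma_T}\exp\{-cw|T|\,\ell_T(u+y)\}\,dy\le1.$$

*Proof.* Apply Lemma 4.2(3) to the box $T$, and write $T(o)$ for its set $\Omega(o)$. The number $\ell_T(u+y)$ is the mean of $\ell_{T(o)}(u+y)$ over $o\in T$. By convexity of the exponential, it suffices to bound the integral with $\ell_{T(o)}$ in place of $\ell_T$. In the coordinates $y_x$, $x\in T(o)$, that integral is a product of $N_T$ factors. As $w|T|/N_T\ge2^{-d}\Lambda$, each factor is at most
$$\int_{\mathbb R}(1+p^2)^{-c2^{-d}\Lambda}\,dp\le1.\qquad∎$$

## 5. The higher degree terms

A *kernel* is a function $\Omega^m\to\mathbb C$ with $m\ge1$. Its *norm* is the largest value obtained by fixing one of the arguments and summing the absolute values over all the others. We regard the $j$-th derivative $\nabla^jU(y)$ of a polynomial $U$ on $\mathbb C^\Omega$ as a kernel.

**(5.1) Theorem.** *Fix $L\ge1$. There is a polynomial $U$ on $\mathbb C^\Omega$ such that, for $\|y\|_\infty\le2\eta$,*
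$$\|\nabla^jU(y)\|\le\gamma\big(\|y\|_\infty+\Lambda^{-1/2}\big)^{3-j}\qquad(j=1,2,3).\tag{5.1.1}$$
*Moreover, the map $g=K\nabla U$, with Jacobian matrix $g'$, satisfies*
$$F\big(y+g(y)\big)\det\big(I+g'(y)\big)=\exp\Big\{-q(y)+\sum_{j=1}^LE_j+O(M\eta^{2L+1})\Big\}\tag{5.1.2}$$
*for all $y\in V$ with $\|y\|_\infty\le2\eta$.*

The map $g$ takes values in the complexification $V_{\mathbb C}$. So the determinant is the same whether it is computed on $\mathbb C^\Omega$ or on $V_{\mathbb C}$.

We use the identity
$$\frac\partial{\partial\tau}\Big[\Phi(u+\tau\psi)\det(I+\tau\psi')\Big]=\operatorname{div}\Big[\Phi(u+\tau\psi)\operatorname{adj}(I+\tau\psi')\,\psi\Big],\tag{5.1.3}$$
valid for holomorphic $\Phi$ and smooth $\psi:V\to V_{\mathbb C}$. It follows from the chain rule and Piola's identity, which says that the columns of the adjugate of a Jacobian matrix have zero divergence.

**(5.2) Polynomials of a given order.** The following facts hold whenever the resulting kernel has at least one argument.

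- (a) If two kernels are contracted over one common argument, the norm of the result is at most the product of their norms.
- (b) If two arguments of one kernel are contracted against $K$, the norm is multiplied by at most $\gamma/D$.
- (c) Symmetrization does not increase the norm. The kernel $K$ has norm at most $\gamma$, and so do diagonal kernels with bounded entries.

For (a), fix an argument of one factor, and sum first over the free arguments of the other. Fact (b) and the claim about $K$ are Theorem 4.1.

We say that a polynomial has *order $k$* if its degree is at most $k$ and, for $1\le m\le k$, the symmetric kernel of its homogeneous part of degree $m$ has norm at most $\gamma\Lambda^{-(k-m)/2}$. There is no condition on the constant term. If $U_k$ has order $k+2$, then for $j=1,2,3$,
$$\|\nabla^jU_k(y)\|\le\gamma\big(\|y\|_\infty+\Lambda^{-1/2}\big)^{k+2-j}.\tag{5.2.1}$$

**(5.3) Proof of Theorem 5.1.** We construct polynomials $U_k$ of order $k+2$, for $1\le k\le2L$, and take $U=\sum U_k$. Then (5.1.1) follows from (5.2.1). Put $g_k=K\nabla U_k$ and $g_\varepsilon=\sum_{k=1}^{2L}\varepsilon^kg_k$, and define
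$$\Psi_\varepsilon(y)=-q(y+g_\varepsilon)+\frac w{\varepsilon^2}\sum_xR_x\big(\varepsilon(y+g_\varepsilon)_x\big)+\operatorname{tr}\ln(I+g_\varepsilon').$$
The left side of (5.1.2) is $e^{\Psi_1(y)}$.

*Construction.* For $y\in V$ we have $\langle y,BK\nabla U_k\rangle=\langle y,\nabla U_k\rangle$. So, on $V$, the coefficient of $\varepsilon^k$ in $\Psi_\varepsilon$ is
$$w(-\mathcal LU_k+\mathcal DU_k+\Theta_k),\qquad\text{where}\quad\mathcal LU=\langle y,\nabla U\rangle,\quad\mathcal DU=w^{-1}\operatorname{tr}(K\nabla^2U).$$
Here $\Theta_k$ depends only on $U_1,\dots,U_{k-1}$. With $g_0(y)=y$, it is a linear combination, with boundedly many bounded coefficients, of the polynomials

- $\langle g_i,Bg_j\rangle$, with $i,j\ge1$ and $i+j=k$;
- $\sum_xr_{x,m}(g_{j_1})_x\cdots(g_{j_m})_x$, with $m\ge3$, all $j_l\ge0$, and $m-2+\sum j_l=k$;
- $w^{-1}\operatorname{tr}(g_{j_1}'\cdots g_{j_m}')$, with $m\ge2$, all $j_l\ge1$, and $\sum j_l=k$.

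We claim that $\Theta_k$ has order $k+2$. The part of $g_j$ of degree $p$ has a kernel of norm at most $\gamma\Lambda^{-(j+1-p)/2}$. By (a) and (c), the part of degree $p\geq1$ of a polynomial of the first two kinds has norm at most $\gamma\Lambda^{-(k+2-p)/2}$.

For the third kind, the part of degree $p$ of the chain $\nabla^2U_{j_1}K\cdots K\nabla^2U_{j_m}$ has norm at most $\gamma\Lambda^{-(k-p)/2}$. Closing the chain with $K$ and dividing by $w$ gives a further factor $\gamma/\Lambda$, by (b). This proves the claim.

Now work modulo constants. The operator $\mathcal L$ multiplies the part of degree $m$ by $m$, so it is invertible. The operator $\mathcal D$ lowers degrees by $2$ and multiplies norms by at most $\gamma/\Lambda$, so it preserves order. Hence the finite sum
$$U_k=\sum_{j\ge0}(\mathcal L^{-1}\mathcal D)^j\mathcal L^{-1}\Theta_k$$
has order $k+2$, and it makes the coefficient of $\varepsilon^k$ a constant $\alpha_k$. Thus, on $V$,
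$$\Psi_\varepsilon(y)\equiv-q(y)+\sum_{k=1}^{2L}\alpha_k\varepsilon^k\pmod{\varepsilon^{2L+1}}.\tag{5.3.1}$$

*The remainder.* Let $\|y\|_\infty\le2\eta$ and $|\varepsilon|\le c/\eta$, with $c$ small. By (5.2.1), $\|g_\varepsilon\|_\infty\le\eta$ and the absolute row sums of $g'_\varepsilon$ are at most $1/2$. So $\Psi_\varepsilon(y)$ is holomorphic in $\varepsilon$ and is $O(M)$ on this disc. Cauchy's estimates and (5.3.1) give, for $y\in V$,
$$\Psi_1(y)=-q(y)+\sum_{k\le2L}\alpha_k+O(M\eta^{2L+1}).$$

*The constants.* Treat $\varepsilon$ as a formal variable. Apply (5.1.3) with $\psi=g_\varepsilon$ and
$$\Phi(y)=\exp\Big\{-q(y)+\frac w{\varepsilon^2}\sum_xR_x(\varepsilon y_x)\Big\}.$$
Each coefficient of the vector field in (5.1.3) is a polynomial times $e^{-q}$, so its divergence integrates to $0$. Therefore $\int_Ve^{\Psi_\varepsilon}=\int_V\Phi$ as formal series.

By (5.3.1), the left side is $\Xi\exp\sum\alpha_k\varepsilon^k$ modulo $\varepsilon^{2L+1}$. For the right side we use the connected form of Wick's formula [Et24, Chapter 3]. It states that $\ln(\Xi^{-1}\int_V\Phi)$ is a sum over connected multigraphs $G$, weighted by $1/|\operatorname{Aut}G|$. Each edge carries the covariance $a^2C$. Each vertex, of degree $k\ge3$, is summed over $x\in\Omega$ with weight
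$$k!\,wr_{x,k}\,\varepsilon^{k-2}=i^k\kappa_k(x)a^{-k}\varepsilon^{k-2}.$$
This sum is $\sum_jE_j\varepsilon^{2j}$. Hence $\alpha_{2j}=E_j$ for $j\le L$, and the odd $\alpha_k$ vanish. ∎

## 6. Deforming the contour

Choose a smooth function $s:\mathbb R\to\mathbb R$, of period $2\pi a$ in Cases I and II, such that
$$s(p)=p\ \text{ for }|p|\le\eta,\qquad|s|\le2\eta,\qquad|s'|\le1.$$
Then $s(p)^2\le\min\{1,\operatorname{dist}(p)^2\}\le2\ell(p)$. Apply $s$ to tables entrywise, and put
$$\psi(u)=g(s(u)),\qquad\text{so that}\qquad\psi'(u)=K\,\nabla^2U(s(u))\operatorname{diag}(s'(u_x)).$$
This is a smooth $\Gamma$-periodic map $V\to V_{\mathbb C}$. By (5.1.1) and Theorem 4.1,
$$\|\psi(u)\|_\infty\le\gamma\eta^2,\qquad\text{and the absolute row sums of }\psi'(u)\text{ are at most }\gamma\eta.\tag{6.0.1}$$
For a function $\Phi$, write $\widetilde\Phi(u)=\Phi(u+\psi(u))\det(I+\psi'(u))$.

**(6.1) Lemma.** *Let $\Phi$ be $\Gamma$-periodic and holomorphic near the set of points $u+y$ with $u\in V$, $y\in V_{\mathbb C}$ and $\|y\|_\infty\le c$. Suppose that on this set $|\Phi(u+y)|$ is at most a multiple of $\exp\{-cw\sum_x\ell(u_x)\}$. Then*
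$$\int_{V/\Gamma}\Phi\,du=\int_{V/\Gamma}\widetilde\Phi\,du.$$
*In particular, this holds for $\Phi=F$.*

*Proof.* Integrating (5.1.3) over $0\le\tau\le1$ shows that $\widetilde\Phi-\Phi$ is the divergence of a smooth vector field on $V/\Gamma$. On a torus, its integral is $0$. In Case III, both the field and its divergence are integrable by Lemma 4.4, so the integral is again $0$. The function $F$ satisfies the hypothesis by Lemma 3.4. ∎

**(6.2) A majorant.** By Lemma 3.4(2) and (6.0.1), there is $c_1>0$ such that
$$|f_x(u_x+\psi_x(u))|\le e^{-c_1w\ell(u_x)}\qquad\text{whenever }\operatorname{dist}(u_x)>\eta.$$
Define
$$m_x(u)=\begin{cases}|f_x(u_x+\psi_x(u))|&\text{if }\operatorname{dist}(u_x)\le\eta,\\ e^{-c_1w\ell(u_x)}&\text{otherwise,}\end{cases}\qquad F^*(u)=|\det(I+\psi'(u))|\prod_xm_x(u).$$
Then $|\widetilde F|\le F^*$, with equality if $\|u\|_\infty\le\eta$. The two parts of Lemma 3.4 give
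$$-\gamma w\big(\ell(u_x)+\eta^4\big)\le\ln m_x(u)\le-cw\ell(u_x)+\gamma w\eta^4.\tag{6.2.1}$$
So $F^*$ is positive and $\Gamma$-periodic, and it is integrable on $V/\Gamma$ by Lemma 4.4.

## 7. Bounding the integral away from the origin

Let $\mathbf P^*$ be the probability measure on $V/\Gamma$ with density proportional to $F^*$.

**(7.1) Theorem.** *There is $\gamma_1\ge1$ such that, for all $\tau\ge\eta^4$,*
$$\mathbf P^*\{\ell_{\max}(u)>\gamma_1\tau\}\le2^dMe^{-\Lambda\tau}.$$

We pass from large slices to small ones. The first step is to compare the values of $F^*$ at tables that differ on one slice.

**(7.2) Lemma.** *If $u,\hat u\in V$ agree outside a slice $T$, then*
$$\ln F^*(u)-\ln F^*(\hat u)\le w|T|\big(-c\,\ell_T(u)+\gamma\,\ell_T(\hat u)+\gamma\eta^4\big).$$

*Proof.* By (6.2.1), the factors $m_x$ with $x\in T$ contribute at most an expression of the stated form.

Let $x\notin T$. If $\operatorname{dist}(u_x)>\eta$, the factor $m_x$ does not change. Otherwise $\ln m_x$ changes by at most $\gamma w\eta|\psi_x(u)-\psi_x(\hat u)|$, because $(\ln f_x)'=O(w\eta)$ on the disc of radius $2\eta$ and $|f_x|$ has period $2\pi a$ in Cases I and II. The absolute column sums of $g'$ are $O(\eta)$ on the cube $\|y\|_\infty\le2\eta$. Hence the cells outside $T$ contribute at most
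$$\gamma w\eta^2\sum_{x\in T}|s(u_x)-s(\hat u_x)|\le w|T|\big(\varepsilon\ell_T(u)+\varepsilon\ell_T(\hat u)+\gamma\varepsilon^{-1}\eta^4\big)$$
for any $\varepsilon>0$. Here we used $s^2\le2\ell$. We take $\varepsilon$ to be half of the constant $c$ in (6.2.1).

It remains to treat the determinant. We have $\psi'(u)-\psi'(\hat u)=K\Sigma$, where
$$\Sigma=\big(\nabla^2U(s(u))-\nabla^2U(s(\hat u))\big)\operatorname{diag}(s'(u_x))+\nabla^2U(s(\hat u))\operatorname{diag}\big(s'(u_x)-s'(\hat u_x)\big).$$
By (5.1.1) with $j=3$ and $j=2$, the absolute values of the entries of $\Sigma$ sum to at most $\gamma|T|$.

Let $J$ lie on the segment from $\psi'(\hat u)$ to $\psi'(u)$. By (6.0.1) and Theorem 4.1, all entries of $(I+J)^{-1}K$ are $O(1/D)$. So the derivative of $\ln\det(I+J)$ along the segment satisfies
$$\big|\operatorname{tr}\big((I+J)^{-1}K\Sigma\big)\big|\le\frac{\gamma|T|}D\le\gamma w|T|\eta^4.\qquad∎$$

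**(7.3) Lemma.** *There is $\gamma_2\ge1$ such that, for every slice $T$ and every $\tau\ge\eta^4$, the event*
$$\mathcal E(T,\tau)=\big\{\ell_T(u)>\gamma_2\tau,\ \text{ and }\ \ell_{T'}(u)\le\tau\text{ for all slices }T'\supsetneq T\big\}$$
*has $\mathbf P^*$-probability at most $e^{-\Lambda\tau}$.*

*Proof.* Take $\gamma_2\ge\gamma_0$. If $T$ is not prescribed, the event is empty by Lemma 4.3.

Let $T$ be prescribed. Split $V/\Gamma$ into *fibers*, the cosets of $V_T/\Gamma_T$, and consider a fiber $\mathcal F$ that meets $\mathcal E=\mathcal E(T,\tau)$. By Lemma 4.3, it contains a point $\tilde u$ with $\ell_T(\tilde u)\le\gamma_0\tau$.

Let $\mathcal I\subset\mathcal F$ consist of the points $\tilde u+y$ with $y\in V_T$ and $\|y\|_\infty\le\eta^2$. On $\mathcal I$ we have $\ell_T\le(2\gamma_0+2)\tau$. Each cell lies in at most $2^d$ of the slices that form the basis of $V_T$. So the measure of $\mathcal I$ is at least
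$$(2^{-d}\eta^2)^{N_T}\ge\exp\Big\{-\frac{|T|}D\Lambda^{1/5}\Big\}=e^{-w|T|\eta^4}\ge e^{-w|T|\tau}.$$

If $\gamma_2$ is large enough, Lemma 7.2 gives
$$F^*(u)\le F^*(\hat u)\exp\{-2w|T|\tau-cw|T|\ell_T(u)\}\qquad\text{for }u\in\mathcal E\cap\mathcal F,\ \hat u\in\mathcal I.$$
Integrate over $u$ using Lemma 4.4, and average over $\hat u\in\mathcal I$. This yields
$$\int_{\mathcal E\cap\mathcal F}F^*\le e^{-w|T|\tau}\int_{\mathcal F}F^*.$$
Since $w|T|\ge\Lambda$, integration over all fibers finishes the proof. ∎

**(7.4) Proof of Theorem 7.1.** For each $S$-slice $T$, consider the event $\mathcal E(T,\gamma_2^{|S|}\tau)$. There are at most $2^dM$ such events, each of probability at most $e^{-\Lambda\tau}$. If none occurs, induction on $|S|$ gives $\ell_T(u)\le\gamma_2^{|S|+1}\tau$ for all slices, including single cells. Take $\gamma_1=\gamma_2^{d+1}$. ∎

## 8. Proof of Theorem 1.4

Choose $L\geq r$ with $(2L+1)/5\ge r+1+1/\delta$. Then $M\eta^{2L+1}\le\Lambda^{-r-1}$. Let
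$$\mathcal U=\{u\in V:\ \ln(1+u_x^2)\le\gamma_1\eta^4\text{ for all }x\}.$$
On $\mathcal U$ we have $\|u\|_\infty\le\gamma\eta^2<\eta$, and $\mathcal U$ embeds in $V/\Gamma$.

We claim that every $u\in V$ with $\ell_{\max}(u)\le\gamma_1\eta^4$ lies in $\mathcal U+\Gamma$. In Case III this is clear. In Cases I and II, write $u=2\pi ak+y$ with $k\in\mathbb Z^\Omega$ and $|y_x|=\operatorname{dist}(u_x)$. For $S\notin\Delta$ we have $2\pi a\,\mathsf D_Sk=-\mathsf D_Sy$. The right side has entries smaller than $2\pi$ in absolute value, so $\mathsf D_Sk=0$. By Lemma 4.2, $k\in A^T\mathbb Z^N$, which proves the claim.

Put $E=E_1+\dots+E_L$, a real number. On $\mathcal U$ we have $\psi=g$ and $\psi'=g'$, so Theorem 5.1 gives
$$\widetilde F(u)=e^{-q(u)+E}\big(1+O(\Lambda^{-r-1})\big),\qquad F^*(u)=|\widetilde F(u)|.\tag{8.1}$$
Under the Gaussian measure, each $u_x$ has variance at most $\gamma/\Lambda$, by Theorem 4.1. The set $\mathcal U$ contains all $u\in V$ with $\|u\|_\infty\le\eta^2$. Hence its complement has Gaussian measure at most $2M\exp\{-c\Lambda^{1/5}\}$. Since $M\le\Lambda^{1/\delta}$, it follows that the integrals of $\widetilde F$ and of $F^*$ over $\mathcal U$ both have the form $\Xi e^E(1+O(\Lambda^{-r-1}))$.

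By the claim and Theorem 7.1, the rest of $V/\Gamma$ carries at most a fraction $2^dM\exp\{-\Lambda^{1/5}\}$ of the integral of $F^*$. Using $|\widetilde F|\le F^*$ and Lemma 6.1, we obtain
$$\int_{V/\Gamma}F=\int_{V/\Gamma}\widetilde F=\Xi e^E\big(1+O(\Lambda^{-r-1})\big),\qquad\int_{V/\Gamma}F^*\le2\,\Xi e^E.\tag{8.2}$$
Now apply Theorem 3.1 and (3.3.1). By (4.1.1), the terms $E_j$ with $r<j\le L$ are absorbed in $\epsilon$. ∎

## 9. Proof of Theorem 1.6

We use Section 8 with $r=0$. We may assume that $1\le|W|\le c_2D$, for a small constant $c_2$ to be chosen, since otherwise the bound is trivial. For a possible value $\xi$ of $(X_x)_{x\in W}$, put
$$F_\xi(u)=\prod_{x\notin W}f_x(u_x)\prod_{x\in W}e^{iu_x(\xi_x-\zeta_x)/a}.$$
By (4.3.1), $\sum_{x\in W}\ell(u_x)\le\frac12\sum_x\ell(u_x)$ on $V$ if $c_2$ is small. So Lemma 6.1 applies to $F_\xi$.

The table $Y$ is $X$ conditioned on $AX=b$. By Bayes' rule and Fourier inversion, the law of $(Y_x)_{x\in W}$ has density $\int F_\xi/\int F$ with respect to that of $(X_x)_{x\in W}$. Let $\mathbf E_\xi$ denote expectation over $\xi$ drawn from the latter law. By (8.2), the total variation distance is at most
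$$\frac1{\Xi e^E}\int_{V/\Gamma}\mathbf E_\xi\big|\widetilde F_\xi-\widetilde F\big|\,du.\tag{9.1}$$

*The integral over $\mathcal U$.* For $u\in\mathcal U$, put $y=u+g(u)$. Then $\widetilde F_\xi=\widetilde F\,\Upsilon$, where
$$\Upsilon=\prod_{x\in W}\frac{e^{iy_x(\xi_x-\zeta_x)/a}}{f_x(y_x)}.$$
We have $\mathbf E_\xi\Upsilon=1$ and, by Lemma 3.4(1),
$$\mathbf E_\xi|\Upsilon|^2=\prod_{x\in W}\frac{f_x(y_x-\bar y_x)}{|f_x(y_x)|^2}\le\exp\Big\{\gamma w\sum_{x\in W}|y_x|^2\Big\}.$$
On $\mathcal U$, (5.1.1) gives $\|g(u)\|_\infty\le\gamma\eta^4\le\gamma\Lambda^{-1/2}$. Hence, by convexity,
$$\mathbf E_\xi|\Upsilon-1|^2\le e^{\gamma|W|/D}\,\frac1{|W|}\sum_{x\in W}e^{\gamma w|W|u_x^2}-1.$$
Each $u_x$ has Gaussian variance at most $\gamma/(wD)$. So the Gaussian mean of the right side is $O(|W|/D)$ when $c_2$ is small. By (8.1) and the Cauchy–Schwarz inequality, $\mathcal U$ contributes $O(\sqrt{|W|/D})$ to (9.1).

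*The remaining integral.* Outside $\mathcal U+\Gamma$ we have $\ell_{\max}(u)>\gamma_1\eta^4$. For $x\in W$, the corresponding factor of $\widetilde F_\xi$ has mean absolute value $f_x(i\operatorname{Im}\psi_x)\le e^{\gamma w\eta^4}$. The lower bound in (6.2.1) therefore gives
$$\mathbf E_\xi|\widetilde F_\xi|+|\widetilde F|\le2F^*\exp\{\gamma w|W|\ell_{\max}\}\le2F^*\exp\Big\{\frac{\Lambda\ell_{\max}}{2\gamma_1}\Big\},$$
if $c_2$ is small. Integrating the tail bound of Theorem 7.1 and using (8.2), we find that this region contributes $O(M\exp\{-\Lambda^{1/5}/2\})$ to (9.1). This is $O(D^{-1/2})$. ∎

## 10. Proof of Theorem 2.1

Let $J_i$ be the operator of averaging over the $i$-th coordinate. The orthogonal projection onto $V$ is
$$\Pi=\sum_{S\in\Delta}\ \prod_{i\in S}(I-J_i)\prod_{i\notin S}J_i.$$
Put $y=\Pi(y^0-\rho\mathbf 1)$. Each entry of $y$ is a signed sum of at most $3^d$ averages of $y^0-\rho\mathbf 1$ over prescribed slices. So $\|y\|_\infty\le3^dc\rho_*$. Also $A(\rho\mathbf 1+y)=b$.

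Consider the differential equation
$$\dot z(\tau)=BKy,\qquad z(0)=\rho\mathbf 1,$$
where $B$ and $K$ are computed from the variances that correspond to $z(\tau)$. As long as $\|z(\tau)-\rho\mathbf 1\|_\infty\le\rho_*/2$, all $\beta_x$ are at least $1/9$. Theorem 4.1 then gives $\|\dot z\|_\infty\le\gamma(d)\|y\|_\infty\le\rho_*/4$, if $c$ is small. So the solution exists and stays in this range for $0\le\tau\le1$.

We have $A\dot z=Ay$, and hence $Az(1)=b$. Since $h''(\zeta_x)=-1/v_x$, the derivative of $\nabla H(z(\tau))$ is $-Ky/v\in V$. Also $\nabla H(z(0))$ is a constant table, so it lies in $V$. Thus $z(1)$ is an interior point of $\mathcal P$ with $\nabla H(z(1))\in V$. By concavity, it is the maximum entropy table. ∎

## 11. Proofs of Theorems 2.2 and 2.3

Consider the planar model with all sides $n$ and all line sums $\rho n$. Then $z=\rho\mathbf 1$, $D=n$ and $N=n^d-(n-1)^d$. Also $Q=vAA^T$ and $C=\Pi/v$, where
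$$\Pi=I-\prod_{i=1}^d(I-J_i)=\sum_{\emptyset\ne R\subset[d]}(-1)^{|R|-1}\prod_{i\in R}J_i.\tag{11.0.1}$$
In the ranges of both theorems the margins are $1/(d+1)$-tame for large $n$. Theorem 1.4 with $r=d-1$ has error $O(1/n)$.

The lattices $V\cap\mathbb Z^\Omega$ and $\mathbb Z^\Omega\cap\ker A$ are primitive and span orthogonal complements, so they have equal Gram determinants. The second is the $d$-th tensor power of $\{k\in\mathbb Z^n:\sum k_i=0\}$, whose Gram determinant is $n$. Hence
$$\det AA^T=n^{d(n-1)^{d-1}},$$
and the Euclidean volume in Case III is $Z(b)\sqrt{\det AA^T}$. This gives the leading factors in both theorems.

It remains to evaluate the $E_j$. Put $\lambda_k=\kappa_k/v^{k/2}$. Then
$$E_j=\sum_{G\in\mathcal G_j}\frac{(-1)^{e(G)}\,\omega(G)}{|\operatorname{Aut}G|}\prod_k\lambda_{\deg k},\qquad\text{where}\quad\omega(G)=\sum_{x^1,\dots,x^m}\ \prod_{\text{edges }kl}\Pi(x^k,x^l).$$
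Let $\operatorname{bl}(G)$ be the number of blocks of $G$ other than bridges, each loop counting as a block.

**(11.1) Lemma.** *For $G\in\mathcal G_j$, the sum $\omega(G)$ is a Laurent polynomial in $n$ with integer coefficients and leading term $d^{\operatorname{bl}(G)}n^{d-1-j}$.*

*Proof.* Expand each edge by (11.0.1), and let $F_i$ be the set of edges whose chosen set $R$ contains $i$. The sum over cells factors over the axes. If deleting $F_i$ from $G$ leaves $k_i$ components, then axis $i$ contributes
$$n^{k_i-|F_i|}=n^{1-\operatorname{rk}F_i},$$
where $\operatorname{rk}$ is the rank in the bond matroid of $G$.

The sets $F_i$ cover all edges, so $\sum_i\operatorname{rk}F_i\ge j+1$. The elements of rank $0$ are the bridges, and the other connected components of the matroid are the blocks. So equality holds exactly when each block other than a bridge is contained in one $F_i$ and is disjoint from the others. There are $d^{\operatorname{bl}(G)}$ such choices, all with positive sign. Each bridge contributes $\sum_{R\ne\emptyset}(-1)^{|R|-1}=1$. ∎

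**(11.2) The term $E_1$.** The set $\mathcal G_1$ consists of the figure eight, the dumbbell and the triple edge, with $8$, $8$ and $12$ automorphisms. Since $\Pi(x,x)=N/n^d$ and $\Pi\mathbf 1=\mathbf 1$,
$$E_1=\frac{\lambda_4-\lambda_3^2}8\cdot\frac{N^2}{n^d}-\frac{\lambda_3^2}{12}\sum_{x,x'}\Pi(x,x')^3.$$
In Case III we have $\lambda_k=(k-1)!$. By Lemma 11.1, $E_1+\dots+E_{d-1}$ is then a rational Laurent polynomial with leading term $(d^2/4-d/3)n^{d-2}$. We take $p_d$ to be its polynomial part. This proves Theorem 2.2, except for the formula for $p_3$.

Let $d=3$. Then $N^2/n^3=9n-18+O(1/n)$. For cells that differ in $m\ge1$ coordinates, $\Pi(x,x')=(-1)^{m-1}n^{-m}(1-1/n)^{3-m}$. So
$$\sum_{x,x'}\Pi(x,x')^3=27+3(n-1)(1-1/n)^6+O(1/n)=3n+6+O(1/n),$$
and
$$E_1=\frac{9\lambda_4-11\lambda_3^2}8\,n+\frac{7\lambda_3^2-9\lambda_4}4+O(1/n).\tag{11.2.1}$$

**(11.3) The term $E_2$.** The set $\mathcal G_2$ has fifteen members, listed below by their edges.

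| degrees | edges | automorphisms | bl |
|---|---|---|---|
| 6 | 11, 11, 11 | 48 | 3 |
| 5, 3 | 11, 12, 12, 12 | 12 | 2 |
| | 11, 11, 12, 22 | 16 | 3 |
| 4, 4 | 12, 12, 12, 12 | 48 | 1 |
| | 11, 12, 12, 22 | 16 | 3 |
| 4, 3, 3 | 12, 12, 13, 13, 23 | 8 | 1 |
| | 11, 12, 13, 23, 23 | 8 | 2 |
| | 12, 12, 12, 13, 33 | 12 | 2 |
| | 11, 12, 12, 23, 33 | 8 | 3 |
| | 11, 12, 13, 22, 33 | 16 | 3 |
| 3, 3, 3, 3 | 12, 13, 14, 23, 24, 34 | 24 | 1 |
| | 12, 12, 23, 34, 34, 14 | 16 | 1 |
| | 11, 12, 23, 24, 34, 34 | 8 | 2 |
| | 11, 12, 23, 23, 34, 44 | 16 | 3 |
| | 12, 13, 14, 22, 33, 44 | 48 | 3 |

As a check on the list, the sums of $1/|\operatorname{Aut}G|$ over the five groups are $\frac1{48},\frac7{48},\frac1{12},\frac{25}{48},\frac5{16}$. These are the values given by Wick's formula in one variable. By Lemma 11.1, for $d=3$,
$$E_2=\frac{-9\lambda_6+39\lambda_5\lambda_3+28\lambda_4^2-117\lambda_4\lambda_3^2+59\lambda_3^4}{16}+O(1/n).\tag{11.3.1}$$

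Put $t=1/v$ in Case I and $t=0$ in Case III. Then
$$\lambda_3^2=t+4,\qquad\lambda_4=t+6,\qquad\lambda_3\lambda_5=(t+4)(t+12),\qquad\lambda_6=t^2+30t+120.$$
So, up to $O(1/n)$, formulas (11.2.1) and (11.3.1) give
$$E_1=\frac{(5-t)n}4-\frac{13+t}2,\qquad E_2=-4-\frac t2.$$
This proves the formula for $p_3$ and Part (1) of Theorem 2.3.

In Case II, with $t=1/v$,
$$\lambda_3^2=t-4,\qquad\lambda_4=t-6,\qquad\lambda_3\lambda_5=(t-4)(t-12),\qquad\lambda_6=t^2-30t+120.$$
Up to $O(1/n)$, this gives
$$E_1=-\frac{(5+t)n}4+\frac{13-t}2,\qquad E_2=-4+\frac t2,$$
which proves Part (2). ∎

## References

[ABBW22] A. Alexandru, G. Başar, P. Bedaque and N. Warrington, *Complex paths around the sign problem*, Rev. Mod. Phys. 94 (2022).

[Be15] D. Benson-Putnins, *Volumes and integer points of multi-index transportation polytopes*, Ph.D. thesis, University of Michigan, 2015.

[BH10] A. Barvinok and J. A. Hartigan, *Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes*, Adv. Appl. Math. 45 (2010).

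[BH12] A. Barvinok and J. A. Hartigan, *An asymptotic formula for the number of non-negative integer matrices with prescribed row and column sums*, Trans. Amer. Math. Soc. 364 (2012).

[BH13] A. Barvinok and J. A. Hartigan, *The number of graphs and a random graph with a given degree sequence*, Random Structures Algorithms 42 (2013).

[BR24] A. Barvinok and M. Rudelson, *A quick estimate for the volume of a polyhedron*, Israel J. Math. (2024).

[CDS10] S. Chatterjee, P. Diaconis and A. Sly, *Properties of uniform doubly stochastic matrices*, preprint, 2010.

[CGM08] E. R. Canfield, C. Greenhill and B. D. McKay, *Asymptotic enumeration of dense 0-1 matrices with specified line sums*, J. Combin. Theory Ser. A 115 (2008).

[CM09] E. R. Canfield and B. D. McKay, *The asymptotic volume of the Birkhoff polytope*, Online J. Anal. Comb. 4 (2009).

[DLP20] S. Dittmer, H. Lyu and I. Pak, *Phase transition in random contingency tables with non-uniform margins*, Trans. Amer. Math. Soc. 373 (2020).

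[DO06] J. A. De Loera and S. Onn, *All linear and integer programs are slim 3-way transportation programs*, SIAM J. Optim. 17 (2006).

[DS98] P. Diaconis and B. Sturmfels, *Algebraic algorithms for sampling from conditional distributions*, Ann. Statist. 26 (1998).

[Et24] P. Etingof, *Mathematical ideas and notions of quantum field theory*, lecture notes, 2024.

[GS14] A. Guionnet and D. Shlyakhtenko, *Free monotone transport*, Invent. Math. 197 (2014).

[IJ94] R. W. Irving and M. R. Jerrum, *Three-dimensional statistical data security problems*, SIAM J. Comput. 23 (1994).

[IMZ25] M. Isaev, B. D. McKay and R.-R. Zhang, *Cumulant expansion for counting Eulerian orientations*, J. Combin. Theory Ser. B (2025).

[Ke18] P. Keevash, *Counting designs*, J. Eur. Math. Soc. 20 (2018), 903–927.

[KLP17] G. Kuperberg, S. Lovett and R. Peled, *Probabilistic existence of regular combinatorial structures*, Geom. Funct. Anal. 27 (2017); arXiv:1302.4295.

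[LL14] N. Linial and Z. Luria, *On the vertices of the d-dimensional Birkhoff polytope*, Discrete Comput. Geom. 51 (2014).

[LM06] N. Linial and R. Meshulam, *Homological connectivity of random 2-complexes*, Combinatorica 26 (2006).

[Lü10] M. Lüscher, *Trivializing maps, the Wilson flow and the HMC algorithm*, Comm. Math. Phys. 293 (2010).
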